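\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\coker}{coker}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Yy}{\mathcal{Y}}

\begin{document}

\title{Curves of maximal rank in $\PP^r$: the sharp order of the genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $r\ge 6$ there is $K>0$ such that, whenever $d\ge r$ and $0\le g\le Kd^{5/3}$, some smooth connected non-degenerate curve of degree $d$ and genus $g$ in $\PP^r$ has maximal rank. The exponent $5/3$ is optimal. We also find the sharp exponents for the genera of projectively normal curves when $r\ge5$, and we prove a maximal rank theorem for fibred surfaces.
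\end{abstract}

\maketitle

\section{Introduction}

A subscheme $X\subset\PP^r$ has \emph{maximal rank} if each restriction map $H^0(\Oo_{\PP^r}(j))\to H^0(\Oo_X(j))$ is injective or surjective. General embeddings of general curves have this property. After the work of Hirschowitz on rational space curves \cite{H} and of Ballico and Ellia on non-special curves \cite{BE2}, this was proved in full by Larson \cite{L}. These curves satisfy $g\le (r+1)(d-r)/r$, whereas a smooth curve of degree $d$ can have genus of order $d^2$. The search for curves of maximal rank beyond the Brill--Noether range, begun in \cite{BE1}, leads to the following question.

\begin{question}\label{q}
Fix $r$. Up to which bound, in terms of $d$, is every $g\ge0$ the genus of a smooth connected curve of degree $d$ and of maximal rank in $\PP^r$?
\end{question}

For $r=3$, Ballico, Ellia and Fontanari \cite{BEF} obtained all $g\le Kd^{3/2}$, as conjectured in \cite{BE1} (see also \cite{BE3}). For $r\ge4$ the widest range we know of is linear in $d$: Ballico \cite{B2} treats most pairs with $r(g-1)\le(r+2)(d-r-1)$. There are also special examples of very high genus \cite{B1}.

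We answer Question \ref{q} up to a constant factor for every $r\ge6$. The counterpart of the exponent $3/2$ of \cite{BEF} would be $r/(r-1)$. The true exponent is larger and does not depend on $r$.

\begin{theorem}\label{main}
{\rm(a)} For every $r\ge6$ there is $K>0$ such that, for all $d\ge r$ and $0\le g\le Kd^{3/2}\cdot d^{1/6}=Kd^{5/3}$, the Hilbert scheme of $\PP^r$ has a component whose general element is a smooth connected non-degenerate curve of degree $d$, genus $g$ and maximal rank.

{\rm(b)} There is an absolute constant $K'$ such that, for all $r\ge3$ and all $d$, at most $K'd^{5/3}$ integers are genera of smooth connected curves of degree $d$ and maximal rank in $\PP^r$. In particular some $g\le K'd^{5/3}$ is missed.
\end{theorem}

Part (a) rests on two results of independent interest.

\begin{theorem}\label{acm}
For every $r\ge5$ there are $K_0,K>0$ such that, for all $d\ge1$ and $K_0d^{r/(r-1)}\le g\le Kd^{5/3}$, there is a smooth connected non-degenerate projectively normal curve of degree $d$ and genus $g$ in $\PP^r$. Both exponents are optimal.
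\end{theorem}

\begin{theorem}\label{surf}
Let $S$ be a smooth connected projective surface with a fibration over a curve, $F$ a general fibre, $H$ a relatively very ample divisor, and $r\ge6$. For $n\gg0$, the embedding of $S$ in $\PP^r$ by $r+1$ general sections of $H+nF$ has maximal rank.
\end{theorem}

Theorem \ref{surf} covers, for instance, general rational scrolls of large degree. For these, maximal rank was known for quadrics and cubics; see \cite{DG}, where the problem is related to bounds for the genus. We do not prove Theorem \ref{main}(a) for $r=4,5$. For $r=5$ only the range $g<K_0d^{5/4}$ is missing. We have not tried to optimize the constants.

The method of \cite{BEF} is to smooth reducible curves with $h^1(N_C)=0$. It is not available here, since $\chi(N_C)=(r+1)d-(r-3)(g-1)$ is negative for most of our pairs. So we never smooth a curve of high genus in $\PP^r$. For $d/2\le g\le K_0d^{r/(r-1)}$ we take a divisor $C$ on an irregular conic bundle $S$, chosen so that $H^0(\Oo_S(t))\cong H^0(\Oo_C(t))$ in a suitable degree $t$, and we prove that $S$ has maximal rank. For this we degenerate $S$ to a long chain of surfaces of bounded degree. The Horace method \cite{H} cuts the chain into independent pieces. To these we apply the stationarity argument of {\AA}dlandsvik, Nenashev, and Blomenhofer and Casarotti \cite{A,N,BC1,BC2}. This gives maximal rank up to a small error. We remove the error by creating nodes with embedded points, as in \cite{H,HH}, whose directions are selected by Rado's theorem. Theorem \ref{acm} uses liaison and degeneracy loci on a threefold scroll.

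The base field $\KK$ is algebraically closed, of characteristic zero.

\section{Preliminaries}

We argue with sequences of objects along which an integer $m$ (later $d$) tends to infinity. The symbols $O,o,\sim,\gtrsim,\asymp$ refer to the sequence. An estimate proved for all sequences is uniform in any auxiliary choices, because we may always make the worst choice.

The \emph{index} $\chi$ of a linear map $\rho$ is the dimension of its source minus that of its target. For $e\ge0$ we say that $\rho$ has \emph{error at most $e$} if
\[
\dim\ker\rho\le\max\{0,\chi+e\},\qquad \dim\coker\rho\le\max\{0,e-\chi\}.
\]
Such a map has maximal rank if $|\chi|\ge e$.

\subsection{Chains}
Fix finite-dimensional vector spaces $V,W$, with copies $V_i,W_i$ for $i\in\mathbb Z$. In the space of lines of $\bigoplus_i(V_i\oplus W_i)$ put
\[
\Pi_i=\PP(V_{i-1}\oplus W_i\oplus V_i),\qquad J_i=\PP(V_i),\qquad \Pi_i^\circ=\Pi_i\setminus(J_{i-1}\cup J_i).
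\]
A \emph{chain} is a closed subscheme $X\subset\Pi_1\cup\dots\cup\Pi_N$ of dimension at most $2$. Its \emph{local types} are the open subschemes $X\cap(\Pi_i^\circ\cup J_i\cup\Pi_{i+1}^\circ)$, taken up to a shift of the indices. A set of chains is \emph{bounded} if only finitely many local types occur in it. The length $N$ is arbitrary.

Put $h_X(j)=h^0(\Oo_X(j))$. For $I\subset[1,N]$ let $X_I$ be the schematic closure of $X\setminus\bigcup_{i\in I}\Pi_i$, and let $\Yy_I$ be the space of linear forms vanishing on all $\Pi_i$, $i\in I$.

\begin{remark}\label{unif}
Let $X$ vary in a bounded set. Then so do the $X_I$. The kernel of $\Oo_{X_I}\to\Oo_{X_{I\cup\{i\}}}$ is supported on $\Pi_i$ and belongs, up to a shift, to a finite list of sheaves. Thus $\Oo_X$ is filtered by sheaves from this list. Hence there is $j_0$ such that for $j_0\le j\le m$
\[
h^1(\Oo_X(j))=h^2(\Oo_X(j))=0,\qquad 0\le h_X(j)-h_X(j-1)\le\tfrac{5}{2j}\,h_X(j),
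\]
and $h_X(j)\gtrsim(j/m)^2h_X(m)$. For $i\notin I$ and $w\ge0$, the difference $h_{X_I}(j)-h_{X_{I\cup\{i\}}}(j)$ is $O(j^w)$ if $\dim X\cap\Pi_i\le w$, and it is $\gtrsim j^w$ if $\dim X\cap\Pi_i^\circ\ge w$.
\end{remark}

Given a bounded set, we fix a linear form whose components on $V_i$ and $W_i$ depend only on $i$ modulo $3$ and are otherwise general. Replacing by zero its components on $V_{i-1},W_i,V_i$ for all $i\in I$, we get a form $y_I\in\Yy_I$. On each local type, $y_I$ is a general element of $\Yy_I$. The chains $X_I\cap\{y_{I'}=0\}$ again form a bounded set.

Let $R=\KK[x_0,\dots,x_s]$. We denote by
\[
\rho_s(X,I,j)\colon R_j\longrightarrow H^0(\Oo_{X_I}(j))
\]
the map obtained by substituting a general $y\in\Yy_I$ for $x_0$ and general linear forms for $x_1,\dots,x_s$. If $I=\emptyset$ we write $\rho_s(X,j)$. This is the restriction map of a general projection of $X$ to $\PP^s$.

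\subsection{Independent pieces}
The scheme $X_I$ is a disjoint union of \emph{clusters}, one for each maximal interval of $[1,N]\setminus I$. We discard the empty ones. Different clusters involve different summands $V_i,W_i$, so they are projected to $\PP^s$ independently. The \emph{type} of a cluster $Y$ consists of $Y$ and of the conditions imposed on $y$ at its two ends, up to a shift. Its \emph{size} is $h_Y(j)$.

\begin{lemma}\label{stat}
Let $X$ and $I$ vary so that only finitely many types of clusters occur. Assume that $\dim X\le\min\{2,s-3\}$ and that a general $y\in\Yy_I$ is not a zero divisor on $X_I$. Assume that $X_I$ has embedding dimension $\le3$, except at finitely many points where the embedding dimension is $\le s$ and $y\ne0$. Then there are $c$ and $j_1$, depending only on $s$ and on the types, with the following property.

Let $j\ge j_1$ and $1\le v\le u$. Suppose that all clusters have size $\le u$, and call \emph{small} those of size $\le v$. If all clusters are small, or if the small ones have total size $\ge cu^2$, then $\rho_s(X,I,j)$ has error at most $cuv$.
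\end{lemma}

\begin{proof}
(a) Let $Y$ be a cluster and $q=\dim Y$. Its subschemes of length $2$ form a family of dimension $\le\max\{2q,q+2,s-1\}=s-1$. Those contained in $\{y=0\}$ form a family of dimension $\le q+1\le s-2$. So the union of $Y$ and of the lines spanned by these subschemes meets $\{y=0\}$ in dimension $\le s-1$, and the projection embeds $Y$ in $\PP^s$. Hence for $j\ge j_1$ the annihilator $U_Y\subset R_j^*$ of the ideal of the image has dimension $h_Y(j)$. The rank of our map is $\dim\sum U_Y$.

\smallskip
(b) \emph{Claim.} Let $U$ be the sum of the spaces $U_Y$ over a collection of clusters, and let $Y_0$ be another cluster with $U_{Y_0}\cap U\ne0$. Then one can add to the collection fewer than $h_{Y_0}(j)$ new, independently projected clusters, of types occurring in it, so that $U$ becomes $R_j^*$.

\emph{Proof of the Claim.} Add clusters one at a time as long as this can enlarge $U_{Y_0}\cap U$. At the end the intersection is unchanged by adding a second copy of any cluster. By symmetry it is then unchanged by removing the first copy. So it does not depend on the general projections of the clusters in the collection. Thus the vectors which lie in $U$ for all general choices of these projections form a non-zero subspace $U'\subset R_j^*$.

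The subspace $U'$ is stable under the subgroup of $GL(R_1)$ preserving $\KK x_0$. It contains a non-zero vector fixed by the unipotent substitutions $x_k\mapsto x_k+b_kx_0$, $k\ge1$, and such a vector annihilates $x_0R_{j-1}$. Since $(R/x_0R)_j$ is an irreducible $GL_s$-module, $U'\supset(x_0R_{j-1})^\perp$. So the ideal $\mathfrak a$ of the union of the projected clusters satisfies $\mathfrak a_j\subset x_0R_{j-1}$. Suppose that $0\ne x_0^kf\in\mathfrak a_j$ with $x_0\nmid f$. As $x_0$ is not a zero divisor modulo $\mathfrak a$, we get $x_1^kf\in\mathfrak a_j$, a contradiction. Hence $\mathfrak a_j=0$, which is the Claim.

\smallskip
(c) Let $\nu$ be the number of types, $c=\nu+2$ and $D=\dim R_j$. Call a collection \emph{admissible} if all its clusters are small, or if the other ones have total size $\le D-u^2$. Suppose that the spaces $U_Y$ of an admissible collection are dependent, and list the small clusters last. The first cluster whose space meets the sum of the previous ones is small, for otherwise the Claim would give $D\le(D-u^2)+(u-1)u$. So the collection spans $R_j^*$ after adding fewer than $v$ clusters. In particular an admissible collection of total size $\le D-uv$ is independent.

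Select clusters, the small ones first, while the total size stays $\le D-uv$. The selection is admissible, so the rank is at least $\min\{h_{X_I}(j),D-2uv\}$. This gives the bound for the cokernel, and the bound for the kernel if $\chi\ge-\nu uv$.

If $\chi<-\nu uv$, set aside $v$ clusters of each type (all of them, if there are fewer). From the others select, the small ones first, a collection of total size in $(D,D+u]$. It is dependent. It is also admissible, since either all clusters are small or the remaining small ones have total size $\ge2u^2$. Together with the clusters set aside it spans $R_j^*$, so the map is injective.
\end{proof}

\subsection{Cutting a chain}

\begin{lemma}\label{cut}
Let $s\ge3$ and $0\le w\le s-2$. Consider a bounded sequence of chains with $h_X(m)\sim m^s/s!$, each with a list of distinct indices $i_1,\dots,i_n$. Put $I_k=\{i_1,\dots,i_k\}$ and $X^k=X_{I_k}$. Assume:
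\begin{itemize}
\item[(i)] near each $\Pi_{i_k}$ the chain $X$ is reduced of dimension $\le w$, and $y_{I_k}$ is not a zero divisor on $X^k$;
\item[(ii)] $h_{X^n}(m)\gtrsim m^s$;
\item[(iii)] if $k\le l$, $j\asymp m$ and the \emph{trace} $Z=X^k\cap\{y_{I_l}=0\}$ satisfies $h_Z(j)\sim j^{s-1}/(s-1)!$, then $\rho_{s-1}(Z,j)$ has error $O(m^w)$.
\end{itemize}
Then there are two pairs $(k,j)$ with
\begin{equation}\label{stop}
j\asymp m,\qquad h_{X^k}(j)\sim j^s/s!,\qquad h_{X^k}(j)-h_{X^n}(j)=O(m^{s-1}),
\end{equation}
such that, if both maps $\rho_s(X,I_k,j)$ have error at most $e'$, then $\rho_s(X,m)$ has error at most $e'+O(m^{w+1})$.
\end{lemma}

\begin{proof}
Let $k\le l$, and let $y\in\Yy_{I_l}$ be a non-zero divisor on $X^l$. By (i) there is an exact sequence
\begin{equation}\label{hor}
0\to\Oo_{X^l}(j-1)\xrightarrow{\ y\ }\Oo_{X^k}(j)\to\Oo_{X^k\cap\{y=0\}}(j)\to0.
\end{equation}
For $j>j_0$ it is exact on global sections, and the spaces of sections of the last term form a vector bundle as $y$ varies. By semicontinuity and the snake lemma,
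\[
\dim\ker\rho_s(X,I_k,j)\le\dim\ker\rho_s(X,I_l,j-1)+\dim\ker\rho_{s-1}(Z,j),
\]
and the same holds for cokernels. The indices are additive.

By (ii) and Remark \ref{unif} there is $c_0>0$ such that $h_{X^n}(j)\ge2j^s/s!$ for $j=\lfloor c_0m\rfloor$. Let $e=O(m^w)$ bound the errors of the traces with $\lfloor c_0m\rfloor\le j\le m$ and with index at most $m^{s-3/2}$ in absolute value.

We start from $(k,j)=(0,m)$. Suppose that we have reached a pair with $j>\lfloor c_0m\rfloor$ and $h_{X^k}(j)\sim j^s/s!$. The index of the trace is
\[
\chi(l)=\binom{j+s-1}{s-1}-h_{X^k}(j)+h_{X^l}(j-1).
\]
By Remark \ref{unif} and $s\ge3$ we have $\chi(k)\gtrsim m^{s-1}$, and consecutive values of $\chi(l)$ differ by $O(m^w)$. If $\chi(n)>-e$ we stop, and \eqref{stop} holds. Otherwise we choose $l$ with $e\le\chi(l)\le e+O(m^w)$ and pass to $(l,j-1)$. The map of this trace is surjective. All the steps together change the index by $O(m^{w+1})=o(m^s)$. So $h_{X^k}(j)\sim j^s/s!$ persists, and we stop before $j$ reaches $\lfloor c_0m\rfloor$. This gives the bound for the cokernel.

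For the kernel we repeat the process with $-e-O(m^w)\le\chi(l)\le-e$, so that the maps of the traces are injective.
\end{proof}

\subsection{Nodes}
Let $X$ be a chain and $\Theta$ a set of indices. For $i\in\Theta$ let $p_i,q_i$ be vectors representing distinct points of $X\cap\Pi_i^\circ$, with $p_i-q_i\notin V_{i-1}\oplus V_i$. The projection from the vectors $p_i-q_i$ maps $X$ onto a chain $X'$. We say that the pairs \emph{can be glued} if $X'$ is obtained from $X$ just by identifying each $p_i$ with $q_i$ to a point $z_i$, that is, if $\Oo_{X'}$ consists of the functions with equal values at $p_i$ and $q_i$.

Enlarge $W_i$ by two new basis vectors $e_i,e_i'$. For $\Theta'\subset\Theta$ let $X'(\Theta')$ be the union of $X'$ and of the two schemes of length $2$ at $z_i$ pointing towards $e_i$ and $e_i'$, for all $i\in\Theta'$.

\begin{lemma}\label{node}
Assume that the pairs can be glued and that $h^1(\Oo_{X'}(m))=0$. If $\rho_s(X,m)$ and all the maps $\rho_s(X'(\Theta'),m)$ have error at most $e\le|\Theta|/4$, then $\rho_s(X,m)$ has maximal rank.
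\end{lemma}

\begin{proof}
We may assume that the index $\chi$ of $\rho_s(X,m)$ satisfies $|\chi|<e$. Then $\rho_s(X',m)$ has index $\kappa=\chi+|\Theta|\ge3e$. So it is surjective, with kernel $L$ of dimension $\kappa$. View the general projection as a linear map $\phi$ to $\KK^{s+1}$. Each $i\in\Theta$ gives two linear forms on $L$, namely the derivatives at $\phi(z_i)$ in the directions $\phi(e_i)$ and $\phi(e_i')$. Let $\lambda(\Theta')$ be the rank of the forms with $i\in\Theta'$.

The map $\rho_s(X'(\Theta'),m)$ has index $\kappa-2|\Theta'|$ and a kernel of dimension $\kappa-\lambda(\Theta')$. If $|\Theta'|\le e$ it is surjective, and $\lambda(\Theta')=2|\Theta'|$. In general $\lambda(\Theta')\ge\min\{\kappa,2|\Theta'|-e\}$. Hence $\lambda(\Theta')\ge\min\{\kappa,|\Theta'|\}$ for all $\Theta'$. By Rado's theorem \cite{Ra}, the largest rank obtained by choosing one form for each $i$ is $\min_{\Theta'}\big(\lambda(\Theta')+|\Theta\setminus\Theta'|\big)$. So there are $v_i\in\{\phi(e_i),\phi(e_i')\}$ whose forms have rank $\min\{\kappa,|\Theta|\}$.

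Choose a linear map $\psi$ with $\psi(p_i-q_i)=v_i$ for all $i$, and project $X$ by $\phi+\tau\psi$, $\tau\in\KK$. Write $H^0(\Oo_X(m))=H^0(\Oo_{X'}(m))\oplus\KK^\Theta$, where the last coordinates are the differences of the values at $p_i$ and $q_i$. Divide these coordinates by $\tau$. At $\tau=0$ the restriction map becomes $f\mapsto\big(f|_{X'},(df_{\phi(z_i)}(v_i))_i\big)$. Its rank is $h_{X'}(m)+\min\{\kappa,|\Theta|\}=\min\{\dim R_m,h_X(m)\}$. We conclude by semicontinuity.
\end{proof}

\section{Assertion $A(w)$, $w\in\{-1,0,1\}$}

In this section and in the next two we fix $r\ge6$. Congruences between indices are modulo $9$. Let $w\in\{-1,0,1\}$ and $s=r-2+w$. A bounded sequence of chains with $h_X(m)\sim m^s/s!$ has \emph{level $w$} if the following conditions hold (dimension $-1$ means empty).
\begin{itemize}
\item[(a)] We have $\dim X\le w+1$, and $X$ has embedding dimension $\le3$. For $w=1$ we allow finitely many points of embedding dimension $4$ or $5$, lying in spaces $\Pi_i^\circ$ with $i\equiv0,1$.
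\item[(b)] Outside the $\Pi_i$ with $i\equiv0,1,\dots,3-2w$, the chain $X$ is reduced of dimension $\le w$.
\item[(c)] If $w\ge0$, then for each $\alpha\in\{3,5,7\}$ with $\alpha\ge5-2w$ there are $\gtrsim m^{r-2}$ indices $i\equiv\alpha$ with $\dim X\cap\Pi_i^\circ=w$.
\end{itemize}

\quad{\bf Assertion} $A(w)$: For every sequence of level $w$, the map $\rho_s(X,m)$ has error $O(1)$ if $w=-1$, and $O(m^{2w+1})$ if $w\ge0$.

\begin{lemma}\label{levels}
The assertions $A(-1)$, $A(0)$ and $A(1)$ hold.
\end{lemma}

\begin{proof}
If $w=-1$, then $X$ is finite and does not meet the $\Pi_i$ with $i\equiv7$. Let $I$ be the set of these indices. Then $X_I=X$, and $\rho_s(X,I,m)$ is a specialization of $\rho_s(X,m)$. Lemma \ref{stat} applies with $u=v=O(1)$.

Let $w\ge0$ and assume $A(w-1)$. We apply Lemma \ref{cut} to the list of all the indices $i\equiv5-2w$. At the end of the list we put a reserve of $\gtrsim m^{r-2}$ indices as in (c), no two of which differ by $9$.

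The common zeros of $\Yy_{I_k}$ on $\bigcup\Pi_i$ are the points of the $\Pi_i$ with $i\in I_k$. No associated point of $X^k$ lies there, so (i) follows from (b). Condition (ii) follows from (c) with $\alpha=7$. To get (iii) we check that the traces have level $w-1$. They have dimension $\le w$, by (b) on the spaces being cut and by (i) elsewhere. They avoid the points of embedding dimension $>3$. They satisfy (b) by Bertini's theorem. If $w=1$ they satisfy (c), because $y_{I_l}$ is general on $\Pi_i$ for $i\equiv5,7$.

Let $(k,j)$ satisfy \eqref{stop}. The whole reserve would contribute $\gtrsim m^{r-2+w}=m^s$ to $h_{X^k}(j)-h_{X^n}(j)$. So $I_k$ contains every index of the list outside the reserve, and the clusters of $X^k$ are of finitely many types. Their sizes are at most $u=O(m^{w+1})$. Those of dimension $\le w$ have size at most $v=O(m^w)$. Since $h_{X^k}(j)=O(m^s)$, only $O(m^{r-3})$ clusters have dimension $w+1$. By (c) with $\alpha=7$, the clusters of dimension $w$ then have total size $\gtrsim m^{r-2+w}$. As $r\ge6$, we have $u^2=o(m^{r-2+w})$. By Lemma \ref{stat}, $\rho_s(X,I_k,j)$ has error $O(m^{2w+1})$. Lemma \ref{cut} gives $A(w)$.
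\end{proof}

\section{Surfaces of maximal rank}

Fix a smooth connected curve $F\subset\PP(V)$. A \emph{link} is a smooth connected projective surface $Y$ with a fibration $\pi\colon Y\to B$, a relatively very ample divisor $H$ and two marked fibres, such that:
\begin{itemize}
\item each marked fibre, embedded by the fibre of $\mathcal E=\pi_*\Oo_Y(H)$, is identified with $F\subset\PP(V)$;
\item $h^1(\mathcal E(-\Delta))=0$ for every effective divisor $\Delta$ of degree $\le6$ on $B$.
\end{itemize}
If $W$ is large enough, $|H|$ embeds $Y$ in $\Pi_i$ with the marked fibres in $J_{i-1}$ and $J_i$. The scheme $Y\cap\PP(V_{i-1}\oplus V_i)$ is the union of the marked fibres.

\begin{remark}\label{glue}
Any two points $p,q$ in distinct unmarked fibres $F_p,F_q$ can be glued. Indeed, the sections vanishing on $F_p+F_q$ embed the complement of these fibres. The sections with the same value at $p$ and $q$ restrict to arbitrary sections of $\mathcal E$ on $2\pi(p)+2\pi(q)$, subject to this one relation, so they embed the glued surface. The same reasoning applies to the sections which also vanish on the marked fibres. It shows that the glued surface still meets $\PP(V_{i-1}\oplus V_i)$ exactly in the marked fibres, as a scheme.
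\end{remark}

Fix a finite set of links. A \emph{surface chain} is a union $X=Y_1\cup\dots\cup Y_N$ of links $Y_i\subset\Pi_i$ from this set. For $Y_1$ we only require the marked fibre in $J_1$. Consecutive links cross normally along a copy of $F$, so $X$ has embedding dimension $\le3$.

\begin{lemma}\label{exact}
For a sequence of surface chains with $h_X(m)\sim m^r/r!$, the map $\rho_r(X,m)$ has maximal rank when $m$ is large.
\end{lemma}

\begin{proof}
We have $N\asymp m^{r-2}$. Let $\Theta$ be the set of even indices, and choose a pair of points as in Remark \ref{glue} on each link of the finite set. By Lemma \ref{node} it is enough to show that the maps of $X$ and of all the $X'(\Theta')$ have error $o(m^4)$. In steps (a) and (b) the letter $X$ stands for either $X$ or $X'$.

Fix a multiple $P\ge54$ of $18$. We keep the indices congruent to $1,\dots,30$ modulo $P$, and we apply Lemma \ref{cut}, with $s=r$ and $w=2$, to all the others. We list first those $\equiv0$, then those $\equiv1$, and so on up to $8$. Within the last class we put the odd indices last. Conditions (i) and (ii) are clear.

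\smallskip
(a) We prove that a trace $Z=X^k\cap\{y_{I_l}=0\}$ as in (iii) gives a map of maximal rank. It contains $l-k$ surfaces, so $l-k=O(m^{r-3})$. Each class modulo $9$ contains $\asymp m^{r-2}$ indices of the list. Hence $I_l\setminus I_k$ lies in two consecutive classes, and we shift the numbering so that these are $0$ and $1$.

On a link with index outside $I_l$, the form $y_{I_l}$ is general in a linear system whose base scheme consists of marked fibres. So it does not vanish at the glued point, and $Z$ is a reduced curve outside the $\Pi_i$ with $i\in I_l\setminus I_k$. The kept indices give condition (c) in the definition of level. Thus $Z$ has level $1$.

Class $0$ contains $\gtrsim m^{r-2}$ indices $i\notin\Theta$ such that $i-1,i,i+1$ are kept. For these, $Z\cap\Pi_i$ is a general hyperplane section of a link, and we glue two of its points, using finitely many choices in all. The resulting chains, with or without added directions, have embedding dimension $\le4$ at the new points. So they also have level $1$. By $A(1)$ all the errors are $O(m^3)=o(m^{r-2})$, and Lemma \ref{node} shows that $\rho_{r-1}(Z,j)$ has maximal rank.

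\smallskip
(b) Let $(k,j)$ satisfy \eqref{stop}. Then $n-k=O(m^{r-3})$, so the uncut indices of the list are all in the last class. Hence each cluster has at most $30$ links, and the clusters belong to a finite set of types which does not depend on $P$. There are at most $31N/P$ links in $X^k$. From $h_{X^k}(j)\sim j^r/r!$ we get $j\le c_1P^{-1/(r-2)}m$, with $c_1$ independent of $P$. We apply Lemma \ref{stat} with $u=v\asymp j^2$, and then Lemma \ref{cut}. The error of $\rho_r(X,m)$ is at most
\[
c_2P^{-4/(r-2)}m^4+O(m^3),
\]
with $c_2$ independent of $P$. Since $P$ is arbitrary, the error is $o(m^4)$.

\smallskip
(c) Now let $X$ stand for $X'(\Theta')$. It has embedding dimension $6$ at $z_i$ for $i\in\Theta'$, which is too much for a trace. So for $i\in I\cap\Theta'$ we no longer ask the forms in $\Yy_I$ to vanish on the basis vector $e_i'$, and we put $y_I(e_i')=1$. When such an index is cut, the trace has embedding dimension $5$ at $z_i$, which level $1$ allows, and the residual scheme acquires the reduced isolated point $z_i$. At the next step this point passes to the trace. Thus \eqref{hor} becomes
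\[
0\to\Oo_{X^l\sqcup\Xi'}(j-1)\to\Oo_{X^k\sqcup\Xi}(j)\to\Oo_{Z\sqcup\Xi}(j)\to0,
\]
where $\Xi$ and $\Xi'$ are the sets of $O(m^{r-3})$ points left by the previous step and by the present one.

A point $z_i\in\Xi$ has a non-zero component in $W_i$, and $Z$ does not involve $W_i$. So $\Xi$ is projected to general points of $\PP^{r-1}$, independently of $Z$. Step (a) applies to $Z$, and adding general points preserves maximal rank. The proof of Lemma \ref{cut} now goes through unchanged. The last $\asymp m^{r-2}$ indices of the list are odd, so $\Xi$ is empty when we stop. Step (b) then applies, because $6\le r$.
\end{proof}

\begin{lemma}\label{smooth}
There is $N_0$, depending on $r$ and on the set of links, with the following property. Let a surface chain $X$ with $N\ge N_0$ be the special fibre of a flat family of polarized projective surfaces over a smooth curve, whose general fibre $(S,H)$ is smooth. Assume that the linear forms on $X$ extend to the family. Then $r+1$ general sections of $H$ embed $S$ in $\PP^r$ with maximal rank.
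\end{lemma}

\begin{proof}
The divisor $H$ is very ample and $r\ge5$, so we get an embedding. Let $m\ge j_0$ be minimal with $\binom{m+r}{r}\ge h_X(m)$. As $N\to\infty$ we have $m\to\infty$ and $h_X(m-1)\sim h_X(m)\sim m^r/r!$. By Lemma \ref{exact}, $\rho_r(X,m-1)$ is injective and $\rho_r(X,m)$ is surjective. By Remark \ref{unif} and semicontinuity the same holds for $S$, and $h^1(\Oo_S(m-1))=h^2(\Oo_S(m-2))=0$. So $h^0(\Ii_S(m-1))=0$ and $\Ii_S$ is $(m+1)$-regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surf}]
Let $F$ be the fibre over $b\in B$. Blow up $B\times\mathbb A^1$ a total of $N-1$ times, each time at the point of the special fibre on the strict transform of $\{b\}\times\mathbb A^1$. We get a family $\mathcal B$ whose special fibre is $B$ followed by a chain of rational curves. Twisting $\Oo(nb)$ by components of this fibre, we can give it degree $6$ on each rational curve and degree $n_1$ on $B$, where $n_1$ is one of six fixed large integers. The special fibre of $S\times_B\mathcal B$ is a surface chain with links $(S,H+n_1F)$ and $\PP^1\times F$. The linear forms are the sections of a vector bundle with $h^1=0$ on the special fibre of $\mathcal B$, so they extend. Apply Lemma \ref{smooth}.
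\end{proof}

\section{With a small genus}

Let $B$ be a smooth connected curve of genus $\gamma$ with distinct points $b_1,\dots,b_\delta$. Let $\pi\colon S\to B$ be the blow-up of $B\times\PP^1$ at the points $(b_i,0)$, with exceptional curves $E_i$. For a divisor $D$ on $B$ we write $(D,a)$ for the pull-back of $\Oo_B(D)\boxtimes\Oo(a)$. If $a\ge0$, $0\le\mu_i\le a$ and $\mathcal L=(D,a)-\sum\mu_iE_i$, then $R^1\pi_*\mathcal L=0$ and
\begin{equation}\label{push}
\pi_*\mathcal L=\bigoplus_{k=0}^a\Oo_B\Big(D-\sum_i\max\{\mu_i-k,0\}\,b_i\Big).
\end{equation}
So $h^1(\mathcal L)=0$ if $D-\sum\mu_ib_i$ is non-special. Moreover $\mathcal L$ is very ample if $0<\mu_i<a$ and $\deg D-\sum\mu_i>2\gamma$.

We take $H=(A,2)-\sum E_i$, where $\deg A=n$ and $\gamma,\delta\le n/10$. By \eqref{push},
\begin{equation}\label{hs}
h^0(jH)=(2j+1)(jn+1-\gamma)-\delta\binom{j+1}{2}\qquad(j\ge1).
\end{equation}

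\begin{lemma}\label{conic}
For $n\gg0$ and all $\gamma,\delta\le n/10$ there are $B$, $A$ and $b_i$ such that $r+1$ general sections of $H$ embed $S$ in $\PP^r$ with maximal rank.
\end{lemma}

\begin{proof}
Take a chain of $\lfloor n/10\rfloor$ curves, of which $\gamma$ are copies of a fixed elliptic curve and the others are rational. Put on it a divisor of degree $n$, of degree between $10$ and $19$ on each component, and $\delta$ smooth points on distinct components. Make these choices on each component from a fixed finite set. Smooth the chain, extend the divisor and the points, and perform the construction of $S$ in this family. By \eqref{push} the special fibre is a surface chain, where $F$ is a conic, and it has $h^1(\Oo(1))=0$. Apply Lemma \ref{smooth}.
\end{proof}

\begin{lemma}\label{low}
Fix $K_0>0$. For $d\gg0$ and $d/2\le g\le K_0d^{r/(r-1)}$ there is a smooth connected non-degenerate curve of degree $d$, genus $g$ and maximal rank in $\PP^r$.
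\end{lemma}

\begin{proof}
(a) \emph{The degree $t$.} Put $x=2g/d\ge1$ and $\Phi(j)=\binom{j+r}{r}-(jd+1-g)$. There are $\eta\in\{0,1/20\}$ and an integer $t_0\ge1$ with
\begin{equation}\label{t0}
|x+\tfrac14-\tfrac{\eta}{2}-t_0|\le0.49 .
\end{equation}
If $\Phi(t_0)\ge0$ (the first case), put $t=t_0$. Otherwise (the second case), let $m>t_0$ be minimal with $\Phi(m)\ge0$, and choose $t\in\{m-1,m\}$ with
\begin{equation}\label{half}
|\Phi(t)|\le\tfrac12\big(\Phi(m)-\Phi(m-1)\big)\le\tfrac12\tbinom{m+r-1}{r-1}.
\end{equation}
For $j\ge t_0$ we have $g\le3jd/4$. Since $t_0=O(d^{1/(r-1)})$, it follows in both cases that $t\asymp d^{1/(r-1)}$.

\smallskip
(b) \emph{The surface and the curve.} The integers $2t+1$ and $\binom{t+1}{2}$ are coprime. So there are integers $1\le\delta\le2t+1$ and $Q$ with $td+1-g+\delta\binom{t+1}{2}=(2t+1)Q$. Put
\[
n=\lceil Q/(t-\eta)\rceil,\qquad \gamma=tn+1-Q .
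\]
Then $n\asymp t^{r-2}$ and $0<\gamma=\eta n+O(t)$. Let $S\subset\PP^r$ be given by Lemma \ref{conic}. By \eqref{hs}, $h^0(tH)=td+1-g$.

Define $b$ and $\epsilon\in\{0,1\}$ by $d=(2t+1)n+2b-t\delta-\epsilon$. Substituting, we find
\[
g-1=2tb+(2t+1)(\gamma-1)-\delta\tbinom t2-t\epsilon .
\]
Let $D$ be a general divisor class of degree $b$ on $B$, and put
\[
C=(D,2t+1)-t\textstyle\sum E_i-\epsilon E_1 .
\]
This class has degree $d$ and arithmetic genus $g$.

Put $\beta=b+\gamma-1$. Then $g=2t\beta+O(n)$ and $d=(2t+1-2\eta)n+2\beta+O(t^2)$. Since $xd=2g$ and $x\le t+1/2$, we get
\[
\beta/n=f(x)+o(1),\qquad f(x)=\frac{x(2t+1-2\eta)}{4t-2x}.
\]
The function $f$ is increasing, $f(1)=1/2+o(1)$, and $f(t+\xi)=t+2\xi+1/2-\eta+o(1)$ for bounded $\xi$. So \eqref{t0} and $t\ge t_0$ give
\begin{equation}\label{beta}
0.49\,n\le\beta\le(t+0.99)n,\qquad\text{and}\qquad\beta\ge(t-0.99)n\ \text{ if }t=t_0 .
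\end{equation}
In particular $b-(t+1)\delta>2\gamma$, so the class is very ample. From now on $C$ is a smooth connected curve in it.

\smallskip
(c) \emph{Cohomology.} The divisor $tH-C=(tA-D,-1)+\epsilon E_1$ has no cohomology. Hence $H^0(\Oo_S(j))\to H^0(\Oo_C(j))$ is bijective for $j=t$ and injective for $j\le t$. For $k\ge1$ we have
\begin{align*}
(t+k)H-C&=((t+k)A-D,\,2k-1)-k\textstyle\sum E_i+\epsilon E_1,\\
K_S+C-(t-k)H&=(K_B+D-(t-k)A,\,2k-1)-(k-1)\textstyle\sum E_i-\epsilon E_1 .
\end{align*}
A general divisor class of degree $\ge\gamma-1$ is non-special. By \eqref{push}, the first divisor has $h^1=0$ if $\beta\le(t+k)n-k\delta$, and the second one if $\beta\ge(t-k)n+k\delta$. By \eqref{beta} and Serre duality, $H^0(\Oo_S(j))\to H^0(\Oo_C(j))$ is surjective for all $j\ge t$, and for all $j$ if $t=t_0$.

\smallskip
(d) \emph{Maximal rank.} By Castelnuovo--Mumford regularity, once the restriction map of $S$ is surjective in a degree $\ge3$, it is surjective in all higher degrees.

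In the first case it is surjective in degree $t$, because $\Phi(t)\ge0$. So the map of $C$ is surjective for $j\ge t$. For $j\le t$ it coincides with the map of $S$. Hence $C$ has maximal rank.

In the second case put $\Phi_S(j)=\binom{j+r}{r}-h^0(jH)$, so that $\Phi_S(t)=\Phi(t)$. By \eqref{half}, $|\Phi_S(t)|\le(r/2+o(1))t^{r-1}/r!$, and in particular $h^0(tH)\sim t^r/r!$. Then \eqref{hs} gives
\[
\Phi_S(t\pm1)-\Phi_S(t)\sim\pm(r-2)t^{r-1}/r! .
\]
Since $r-2>r/2$, we have $\Phi_S(t-1)<0<\Phi_S(t+1)$. So the map of $S$, and hence that of $C$, is injective for $j<t$ and surjective for $j>t$. For $j=t$ the two maps coincide.

In both cases $C$ is non-degenerate, because $h^0(\Oo_C(1))\ge h^0(H)>r+1$.
\end{proof}

\section{With a large genus}

In this section $r\ge5$, and ACM means arithmetically Cohen--Macaulay. Implied constants depend only on $r$, unless we indicate otherwise.

\subsection{From $d^{r/(r-1)}$ to $d^{3/2}$}
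Let $c\in\{r-2,r-1\}$. Take an Artinian monomial ideal in $c$ variables, with Hilbert function $(h_i)$, and general linear forms $L_{k,i}$ on $\PP^r$. A \emph{configuration} is the union of the spaces $\{L_{1,\alpha_1}=\dots=L_{c,\alpha_c}=0\}$, where $\alpha$ runs over the exponents of the monomials outside the ideal. It is ACM, with the same graded Betti numbers as the monomial ideal \cite{MN}. So its degree is $\sum h_i$ and its sectional genus is $1+\sum(i-1)h_i$.

No $r+1$ of the hyperplanes meet. Hence for $c=r-1$ a configuration is a nodal curve. For $c=r-2$ it is a surface whose singularities, outside a finite set, are those of two planes meeting along a line.

\begin{lemma}\label{config}
Let $e\gg0$, $A_c=\binom{e+c}{c}$ and $B_c=\binom{e+c-1}{c-1}$. For $A_c+eB_c\le D\le A_c+2eB_c$ there are integers $p_c(D)=O(e^{c+1})$, with $p_c(D+1)-p_c(D)=O(e)$, such that the following holds. Every integer in $[p_c(D),p_c(D)+e^2B_c/4]$ is the sectional genus of a configuration of codimension $c$ and degree $D$ whose ideal is generated in degrees $\le4e+1$.
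\end{lemma}

\begin{proof}
Take $B_c$ integers $k_\nu\ge0$ with sum $D-A_c$. Put $h_i=\binom{i+c-1}{c-1}$ for $i\le e$, and $h_{e+i}=\#\{\nu:k_\nu\ge i\}$ for $i\ge1$. This sequence is non-increasing from $i=e$ on, so by Macaulay's theorem it comes from a monomial ideal. The sectional genus is $\sum\binom{k_\nu+1}{2}$ plus a term depending only on $c,e,D$.

Let $p_c(D)$ be its value when the $k_\nu$ differ by at most $1$. They then lie in $[e,2e]$ and contain at least $B_c/2-1$ disjoint pairs $(k,k)$. Replacing such a pair by $(k+x,k-x)$, with $0\le x\le e$, raises the genus by $x^2$. By Lagrange's theorem every integer in $[0,e^2B_c/4]$ is a sum of at most $B_c/4+4$ such squares. Finally, $h_i=0$ for $i>4e$.
\end{proof}

\begin{lemma}\label{mid}
There is $K_0>0$ such that, for every $M>0$, all $d\gg0$ and $K_0d^{r/(r-1)}\le g\le Md^{3/2}$, there is a smooth connected non-degenerate ACM curve of degree $d$ and genus $g$ in $\PP^r$.
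\end{lemma}

\begin{proof}
Put $c=r-2$, $\sigma_0=d^2/2g\ge\sqrt d/2M$ and $e=\lfloor\sigma_0^{1/c}/10\rfloor$. Let $a$ be minimal with $a^c\ge\sigma_0+A_c+\frac32eB_c$. Then $10e\le a=O(e)$, and the lower bound for $g$ gives $g\gtrsim K_0ad$ if $K_0\ge1$.

There is $\kappa\in(0,1/2)$, depending only on $r$, such that $D=a^c-\sigma$ is in the range of Lemma \ref{config} for all integers $\sigma$ with $|\sigma-\sigma_0|\le\kappa\sigma_0$. For such a $\sigma$ let $D'$ be the least integer $\ge A_{c+1}+eB_{c+1}$ congruent to $d$ modulo $\sigma$. It is in the range of Lemma \ref{config} for codimension $c+1$. Write $d=t\sigma+D'$. If $K_0$ is large, then $t\asymp d/\sigma$ and $t\ge ca$. Also $t=O_M(\sigma)$.

\smallskip
(a) Take general configurations as in Lemma \ref{config}: a surface $\Sigma$ of degree $D$ and a curve $Y$ of degree $D'$. They are disjoint, so $\Ii_{\Sigma\cup Y}(a)$ is globally generated. Let $S\supset Y$ be the surface linked to $\Sigma$ by $c$ general sections. By \cite{PS} it is ACM, of degree $\sigma$ and of sectional genus
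\[
\pi_S=\pi_\Sigma+\tfrac12(\sigma-D)(ca-r).
\]

We claim that $S$ is smooth along $Y$ and has finitely many singular points. Outside $\Sigma\cup Y$ it is smooth by Bertini's theorem. Along $Y$ the $c$ sections have independent differentials, because the conormal bundle of $Y$ has rank $c+1$ and $Y$ is a nodal curve. At a general point of a double line of $\Sigma$ the sections generate the ideal of $\Sigma$, so $S$ does not contain that line. On the smooth locus of $\Sigma$ they give a map $\Oo^c\to N_\Sigma^\vee(a)$, whose determinant vanishes on a reduced curve, namely on $S\cap\Sigma$. At a smooth point of this curve $c-1$ of the sections cut out a smooth threefold. In it, the equation of $S$ restricts on $\Sigma$ to the determinant, up to a unit. So $S$ is smooth there, and the claim is proved.

By adjunction $\Oo_Y(Y+tH)=\omega_Y(t+r+1-ca)$. This sheaf is $0$-regular, hence globally generated. Since $h^1(\Oo_S(t))=0$, the system $|Y+tH|$ has no base points, and its general member $C$ is smooth. From $\Ii_{C/S}\cong\Ii_{Y/S}(-t)$ we see that $C$ is ACM, hence connected, and that it is non-degenerate. It has degree $d$ and genus
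\[
p_a(Y)+tD'+\tbinom t2\sigma+t(\pi_S-1).
\]

(b) The integer $p_a(Y)$ ranges over an interval of length $\asymp a^2\sigma$, which exceeds $t$ for $d\gg0$. Independently, $\pi_S$ ranges over an interval of length $\asymp a\sigma$, whose least element $\pi_0$ is $O(a\sigma)$. So we obtain all the genera in an interval of length $\asymp ad$ starting at
\[
G(\sigma)=\frac{d^2-D'^2}{2\sigma}-\frac{d-D'}{2}+t(\pi_0-1)+p_{c+1}(D')=\frac{d^2}{2\sigma}+O(ad).
\]
When $\sigma$ changes by $1$, the integers $D'$, $t$ and $\pi_0$ change by $O(\sigma)$, $O_M(1)$ and $O(a)$. So $G$ changes by $O_M(t^2+a\sigma+at)=O_M(d)=o(ad)$, and consecutive intervals overlap. If $K_0$ is large, then $G(\sigma)>g$ for the least $\sigma$ and $G(\sigma)<g$ for the largest one. Hence $g$ lies in one of the intervals.
\end{proof}

\subsection{From $d^{3/2}$ to $d^{5/3}$}
Let $T\subset\PP^r$ be a smooth rational normal scroll of dimension $3$ and degree $\tau=r-2$. Let $H$ be its hyperplane class and $F$ the class of a plane of the ruling. The class $H-F$ is globally generated. For all $x$ we have $h^1(xH+kF)=0$ if $k\ge-1$, and $h^2(xH+kF)=0$ if $k\le\tau-1$. Moreover
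\begin{equation}\label{chiT}
\chi(xH+kF)=\tau\binom{x+2}{3}+(k+1)\binom{x+2}{2}.
\end{equation}

\begin{lemma}\label{high}
There are $M,K>0$ such that, for $d\gg0$ and $Md^{3/2}\le g\le Kd^{5/3}$, there is a smooth connected non-degenerate ACM curve of degree $d$ and genus $g$ on $T$.
\end{lemma}

\begin{proof}
(a) Take a list of pairs $(\alpha_\nu,\beta_\nu)$ of classes of the form $jH$ with $j\ge0$, or $jH-F$ with $j\ge1$. Put $S=\sum(\alpha_\nu+\beta_\nu)=aH-bF$ and let $t\ge a+2$. The classes $\alpha_\nu$, $\beta_\nu$ and $tH-S$ are globally generated. By Kleiman's transversality theorem \cite{K}, a general map gives an exact sequence
\[
0\to\bigoplus\Oo_T(-\alpha_\nu)\to\Oo_T(tH-S)\oplus\bigoplus\Oo_T(\beta_\nu)\to\Ii_{C/T}(t)\to0,
\]
where $C$ is a smooth curve (non-empty if its degree, computed below, is positive). The vanishings above give $h^1(\Ii_{C/T}(x))=0$ for all $x$, and $h^0(\Ii_{C/T}(1))=0$. So $C$ is ACM, connected and non-degenerate.

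Put $\sigma=a\tau-b$, and define integers $\pi,\chi_0,p,q$ by
\begin{align*}
\chi(xH)-\chi(xH-S)&=\sigma\tbinom{x+1}{2}+(1-\pi)x+\chi_0,\\
\textstyle\sum_\nu\big(\chi(xH+\beta_\nu)-\chi(xH-\alpha_\nu)\big)&=\sigma\tbinom{x+1}{2}+px+q .
\end{align*}
Here $\pi=(a-1)(a\tau/2-b-1)$, and $\chi_0$ is a cubic polynomial in $a,b$. The Hilbert polynomial of $C$ is the first polynomial at $x$ minus the second one at $x-t$. Hence
\begin{equation}\label{dg}
\deg C=\sigma t+1-\pi-p,\qquad g(C)=1-\chi_0+\sigma\tbinom t2-pt+q .
\end{equation}

(b) Fix $a\gg0$ and $6\tau\le b\le a/10$. We start from the following list:
\begin{itemize}
\item a first group of $\lceil a/3\rceil$ pairs $(H,H)$;
\item $b-4\tau$ pairs $(0,H-F)$ and $4\tau$ pairs $(0,2H-F)$;
\item $2\tau$ copies of each of $(0,H)$, $(0,2H)$, $(0,3H)$;
\item a second group of at least $a/10$ pairs $(H,H)$, and at most one more pair $(0,H)$, chosen so that $S=aH-bF$.
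\end{itemize}
For this list $p,q=O(a)$. The following moves preserve $S$, and their effect is read from \eqref{chiT}.
\begin{enumerate}
\item Replace a pair of the first group by $(0,2H)$ or $(2H,0)$. This changes $p$ by $\pm2\tau$ and $q$ by $O(1)$.
\item Move a term $-F$ from a class $H-F$ to a class $2H$. This changes $p$ by $-1$ and $q$ by $O(1)$.
\item Move the terms $-F$ from two classes $2H-F$ to two classes $H$ and $3H$ of the third item. This fixes $p$ and changes $q$ by $-1$.
\item Replace $j$ pairs of the second group by the single pair $(jH,jH)$. This fixes $p$ and changes $q$ by $2\tau\binom{j+1}{3}$.
\end{enumerate}
Moves (2) and (3) can each be made $2\tau$ times. With (1) and (2) we reach any class of $p$ modulo $\sigma$, keeping $p,q=O(a)$. By the greedy algorithm every $k\ge0$ is a sum of numbers $\binom{j_i+1}{3}$ with $\sum j_i=O(k^{1/3})$. So with (3) and (4) we can then increase $q$ by any integer up to $2\kappa\sigma^3$, for some $\kappa>0$ depending only on $r$.

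Assume that $d/\sigma^2$ is larger than a suitable constant. By \eqref{dg} we can choose $p$ and $t\ge a+2$ so that $\deg C=d$. Then $g(C)=G+q+O(\sigma)$, where
\[
G=\frac{(d+\pi-1-\sigma/2)^2}{2\sigma}-\chi_0=\frac{d^2}{2\sigma}+\frac{d(\pi-1)}{\sigma}-\frac d2+G_1 .
\]
Here $G_1=O(\sigma^3)$, and $G_1$ changes by $O(\sigma^2)$ when $(a,b)$ changes by $O(1)$. So we obtain all the genera in an interval of length $\kappa\sigma^3$ starting at $G+O(\sigma)$.

\smallskip
(c) Put $\sigma_0=d^2/2g$, and let $\sigma$ run over the integers in $[\sigma_0/2,2\sigma_0]$. Then $\sigma^2\le d/M^2$ and $d\le64K^3\sigma^3$. We take $M$ large and $K$ small.

For fixed $\sigma$ let $b$ run over the integers in $[\sigma/20\tau,\sigma/10\tau]$ congruent to $-\sigma$ modulo $\tau$, and put $a=(\sigma+b)/\tau$. Then $\pi=(\sigma^2-b^2)/2\tau+O(\sigma)$. Consecutive values of $b$ change $G$ by $O(d)$, which is less than $\kappa\sigma^3/2$. So the intervals of step (b) overlap, and their union is an interval of length $\gtrsim d\sigma$ starting at $d^2/2\sigma+O(d\sigma)$.

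When $\sigma$ changes by $1$, this starting point changes by $O(d^2/\sigma^2)=O(K^3d\sigma)$. So these longer intervals overlap as well. The starting point is larger than $g$ for the least $\sigma$ and smaller than $g$ for the largest one. Hence $g$ is attained.
\end{proof}

\section{Proving Theorems \ref{main} and \ref{acm}}

We use Halphen's bound \cite{GP}: if a smooth connected curve in $\PP^3$ of degree $d>s(s-1)$ lies on no surface of degree $<s$, then
\begin{equation}\label{halphen}
g\le1+\frac d2\Big(\frac ds+s-4\Big).
\end{equation}
A sharper form of the next lemma is in \cite[Proposition 9.1]{X}. We include the short proof of what we need.

\begin{lemma}\label{lift}
Let $C\subset\PP^r$ be a smooth connected curve of degree $d>s^3$. If its general projection to $\PP^3$ lies on a surface of degree $\le s$, then so does $C$.
\end{lemma}

\begin{proof}
By induction we may assume that $r\ge4$ and that the projection of $C$ from a general point lies on an integral surface of degree $\le s$. Two general centres give two distinct integral cones of dimension $3$ and degree $\le s$ containing $C$. By B\'ezout's inequality the components of their intersection have total degree $\le s^2<d$. So $C$ lies on an integral surface $S$ of degree $\le s^2$. The projection from a third general point preserves the degree of $S$. Since $d>s^3$, the image of $S$ must be the surface of degree $\le s$ containing the image of $C$.
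\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
We may assume that $d$ is large. Let $C$ have degree $d$, genus $g$ and maximal rank, and let $s$ be the least degree of a surface containing its general projection to $\PP^3$. Put $s_0=\lfloor d^{1/3}\rfloor$. If $s\ge s_0$, then \eqref{halphen}, applied with $s_0$, gives $g=O(d^{5/3})$.

Assume $s<s_0$. Then $C$ lies on a hypersurface of degree $s$, namely a cone. So maximal rank forces $h^1(\Ii_C(j))=0$ for $j\ge s$. Hence for $j>s$ the difference $h^0(\Oo_C(j))-h^0(\Oo_C(j-1))$ is the value at $j$ of the Hilbert function of a general hyperplane section of $C$. By Lemma \ref{lift} this section lies on an integral curve of degree $\le s$, so the value is at most $sj+1$. For $j=\lfloor d/s\rfloor$ we obtain
\[
jd+1-g\le h^0(\Oo_C(j))\le sd+1+s\tbinom{j+1}{2}+j .
\]
Together with \eqref{halphen} this gives
\[
\frac{d^2}{2s}-3sd\le g\le\frac{d^2}{2s}+sd .
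\]
So these curves account for at most $\sum_{s<s_0}(4sd+1)=O(d^{5/3})$ genera.
\end{proof}

\begin{proof}[Proof of Theorem \ref{acm}]
Take $M$ and $K$ from Lemma \ref{high} and $K_0$ from Lemma \ref{mid}. The two lemmas give the curves for $d\gg0$. After decreasing $K$, the range is empty for the remaining $d$.

The exponent $5/3$ is optimal by Theorem \ref{main}(b). If $C$ is projectively normal and $h$ is the Hilbert function of its hyperplane section, then $g=\sum_{j\ge1}(d-h(j))$. Since $h(j)\le\min\{d,\binom{j+r-1}{r-1}\}$, we get $g\gtrsim d^{r/(r-1)}$ for $d\gg0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Maximal rank is an open condition on the Hilbert scheme, so one curve for each pair $(d,g)$ is enough. If $d\ge g+r$, a general non-special curve has maximal rank \cite{BE2}. For $d\gg0$ this covers $g\le d/2$. Lemma \ref{low} covers $d/2\le g\le K_0d^{r/(r-1)}$, and Theorem \ref{acm} covers the rest. Finally we decrease $K$ so that $Kd^{5/3}<1$ for the finitely many remaining $d$. For these only $g=0$ occurs, and \cite{BE2} applies again.
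\end{proof}

\end{document}
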